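\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Poles of expected order, multiple roots and Jordan blocks]{On poles of expected order of zeta functions, multiple roots of $b$-functions and monodromy Jordan blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pole of order $m$ of the topological zeta function of a polynomial should be a root of multiplicity at least $m$ of its Bernstein-Sato polynomial, and should produce a monodromy Jordan block of size at least $m$. We study, in any dimension and for any $m$, the poles whose order is the one predicted by a resolution. We assume only that the neighbouring components with smaller quotient $\nu/N$ are disjoint and satisfy Loeser's inequality. We then obtain the Jordan block and the root, and also the multiplicity whenever the pole is larger than $-1-c_0$, where $c_0$ is the log canonical threshold. This applies to the largest non-trivial candidate pole of a rational singularity when it lies in $(-2,-1)$, and there the order equals the multiplicity. The main point is that an exact residue form is rescaled by an action of the multiplicative group, and this forces its principal value to vanish.
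\end{abstract}

\maketitle

\section*{Introduction}

\noindent{\bf 0.1.} Let $f\in\C[x_1,\dots,x_n]$ be non-constant with $f(0)=0$, and let $X$ be an affine Zariski neighbourhood of $0$, which we shrink freely. An \emph{embedded resolution} is a projective morphism $\pi:Y\to X$ from a smooth variety, an isomorphism outside $f^{-1}\{0\}$, such that $\dv(f\circ\pi)=\sum_{j\in J}N_jE_j$ has simple normal crossing support. Write $\dv(\pi^*dx)=\sum(\nu_j-1)E_j$. For $I\subset J$ put $E_I=\bigcap_{i\in I}E_i$ and $E_I^\circ=E_I\setminus\bigcup_{j\notin I}E_j$. We may assume that every component of every $E_I$ meets $\pi^{-1}\{0\}$.

The local topological zeta function \cite{DL} and the local Hodge zeta function \cite{Ve} are
\begin{align*}
Z_{\rm top,0}(f,s)&=\sum_I\chi(E_I^\circ\cap\pi^{-1}\{0\})\prod_{i\in I}\frac1{\nu_i+N_is},\\
Z_{\rm Hod,0}(f,s)&=\sum_I[E_I^\circ\cap\pi^{-1}\{0\}]\prod_{i\in I}\frac{L-1}{L^{\nu_i+N_is}-1}.
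\end{align*}
Here $[\,\cdot\,]\in\Z[u,v]$ is the Hodge-Deligne polynomial and $L=uv$. We denote by $b_{f,0}(s)$ the local Bernstein-Sato polynomial and by $c_0=\min_j\nu_j/N_j$ the log canonical threshold. The symbol $N$ without index is the logarithm of the unipotent part of the monodromy on the nearby cycles $\psi_f\C_X=\bigoplus_\lambda\psi_{f,\lambda}\C_X$.

\medskip
\noindent{\bf 0.2.} The strongest form of the conjecture of Igusa, Denef and Loeser is the following.

\medskip
{\bf Conjecture.} \emph{If $s_0$ is a pole of order $m$ of one of these zeta functions, then $(s-s_0)^m$ divides $b_{f,0}(s)$.}
\medskip

It implies that $N^{m-1}\neq0$ on the shifted perverse sheaf $\psi_{f,\lambda}\C_X$ for $\lambda=\exp(2\pi is_0)$. For curves it is due to Loeser \cite{Lo} and Blanco \cite{Bl}. Melle-Hern\'andez, Torrelli and Veys \cite{MTV} treated $s_0=-c_0$ and $m=n$. They obtained the Jordan block in general and the multiplicity for isolated singularities. Nicaise and Xu \cite{NX} showed that no other pole has order $n$.

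For smaller $m$ the general results concern the existence of the root. Esterov \cite{Es} proved it for $m=n-1$. Budur, Shi and Zuo \cite{BSZ} proved that the divisors on the log canonical modification give roots; these lie in $[-1,0)$. See also \cite{BBV} for log generic polynomials and \cite{DY} for hyperplane arrangements.

\medskip
\noindent{\bf 0.3.} Fix a rational number $\alpha>0$ and put
$$a_j=\nu_j-\alpha N_j .$$
An \emph{$\alpha$-stratum} of codimension $m\geq1$ is a component $W$ of some $E_I$ with $|I|=m$ and $a_i=0$ for all $i\in I$. Its \emph{neighbours} are the $E_j$, $j\notin I$, that meet $W$. The largest codimension of an $\alpha$-stratum is the \emph{expected order} of $-\alpha$. It bounds the order of $-\alpha$ as a pole. We call $W$ \emph{mild} if
\begin{itemize}
\item every neighbour has $a_j>-1$ and $a_j\neq0$, and
\item no point of $W$ lies on two neighbours with $a_j<0$.
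\end{itemize}
The condition $a_j\neq0$ is automatic for strata of the largest codimension. The condition $a_j>-1$ is the lower bound in Loeser's inequalities for curves \cite{Lo}. Nothing is required of the positive $a_j$, which may be integers, nor of the geometry of $W$.

\begin{theorem}\label{main}
Let $-\alpha$ be a pole of $Z_{\rm top,0}(f,s)$ or of $Z_{\rm Hod,0}(f,s)$ whose order $m$ is the expected order on some embedded resolution. Assume that the $\alpha$-strata of codimension $m$ on this resolution are mild. Then
\begin{enumerate}
\item $N^{m-1}\neq0$ on $\psi_{f,\lambda}\C_X$ in every neighbourhood of $0$, where $\lambda=\exp(-2\pi i\alpha)$;
\item $-\alpha$ is a root of $b_{f,0}(s)$;
\item if $\alpha<1+c_0$, in particular if $\alpha\leq1$, then $(s+\alpha)^m$ divides $b_{f,0}(s)$.
\end{enumerate}
\end{theorem}

The hypothesis on the strata is empty when $\alpha=c_0$ and when $m=n$. It is also automatic for the first candidate pole beyond $-1$ of a rational singularity, up to $-2$. There we obtain an equality. Recall that the \emph{minimal exponent} is minus the largest root of $b_{f,0}(s)/(s+1)$.

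\begin{theorem}\label{first}
Let $f$ be reduced and take an embedded resolution on which the strict transform of $f^{-1}\{0\}$ is smooth. Let $\alpha$ be the minimum of $\nu_j/N_j$ over the exceptional components, and assume $1<\alpha<2$. Suppose that $-\alpha$ is a pole of $Z_{\rm top,0}(f,s)$ or of $Z_{\rm Hod,0}(f,s)$ of the expected order $m$. Then $\alpha$ is the minimal exponent of $f$ at $0$, and $-\alpha$ is a root of $b_{f,0}(s)$ of multiplicity exactly $m$.
\end{theorem}

In general this $\alpha$ is only a lower bound for the minimal exponent \cite{MP}.

\medskip
\noindent{\bf 0.4.} Since \cite{Lo}, the usual way to produce a root is to show that the residue $\omega$ of $f^{-\alpha}dx$ along a stratum is not exact. In \cite{BBV} and \cite{BSZ} this comes from vanishing theorems, which need positivity. Here we use the pole instead.

We first contract the zeros of $\omega$ (Theorem \ref{model}). The use of the minimal model program follows \cite{NX} and \cite{Es}, and the result extends Esterov's corner theorem to strata of any dimension. We then show that, if $\omega$ is exact, strictness of the Hodge filtration provides a vector field that rescales $\omega$ and integrates to an action of $\Gm$. Finally such an action kills the contribution of the stratum. This last step is a local form of the vanishing theorems of Hattori \cite{Ha} and Waelder \cite{Wa}, and we prove it by the transfer argument used for rigidity of elliptic genera \cite{BT}. The idea that principal values vanish for cohomological reasons is due to Denef and Jacobs \cite{DJ}.

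\medskip
\noindent{\bf 0.5.} We do not prove the full conjecture. Poles of less than the expected order are not treated, and neither are $p$-adic zeta functions. If a neighbour has $a_j<-1$, or if two neighbours with $a_j<0$ meet, the class of $\omega$ may lie deeper in the Hodge filtration, and our argument no longer yields a vector field.

\section{Preliminaries}

\noindent{\bf 1.1. Monodromy.} We use right $\cD$-modules, so that vector fields act on top forms by minus the Lie derivative. For a morphism $p$ of smooth varieties and a $\cD$-module $\mathcal M$ on its source there is a natural map
$$\kappa:p_*\mathcal M\to\cH^0p_+\mathcal M,\qquad w\mapsto w\otimes1 .$$
It is compatible with composition and with restriction to open subsets.

For a non-constant function $g$ on a smooth $n$-dimensional variety $Y$, let $\cB_g=\Omega^n_Y[g^{-1},s]\,g^s$. It carries the decreasing, discretely indexed Kashiwara-Malgrange filtration by $\cD_Y[s]$-modules $V^\beta$, and $(s+\beta)^n$ annihilates $\Gr_V^\beta$. We use the following facts from \cite{Sa1} and \cite{Sa2}. Statements on weights refer to the sum over all eigenvalues, which is a rational mixed Hodge module.

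\begin{itemize}
\item[(V1)] $\Gr_V^\alpha\cB_g$ corresponds to $\psi_{g,\lambda}\C_Y[n-1]$ with $\lambda=\exp(-2\pi i\alpha)$, and $N$ corresponds to a non-zero multiple of $s+\alpha$. If $M$ is the monodromy filtration centred at $0$, then $\Gr^M_j$ is pure of weight $n-1+j$.
\item[(V2)] For an embedded resolution $\pi$ and $g=f\circ\pi$, the functor $\pi_+$ takes $\cB_g$, $V^\beta\cB_g$ and $\Gr_V^\beta\cB_g$ to the same objects for $f$. On nearby cycles this is an isomorphism of mixed Hodge modules.
\item[(V3)] Let $g=z_1^{N_1}\cdots z_r^{N_r}$ in local analytic coordinates $(z,y)$, and put
$$e_\mu=z^\mu\,\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_r}{z_r}\wedge dy\;g^s\qquad(\mu\in\Z^r).$$
Then $V^\beta$ is generated by the $e_\mu$ with $\mu_i\geq\beta N_i$ for all $i$. Suppose that all $\mu_i=\alpha N_i$ are integers. Then $\Gr^M_j\Gr_V^\alpha=0$ for $j\geq r$, and $\Gr^M_{r-1}\Gr_V^\alpha$ is the direct image of the module of top forms on $\{z=0\}$, with $e_\mu$ corresponding to $dy$.
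\item[(V4)] If $\mathcal M$ is pure of weight $w$ and $p$ is any morphism, then $\cH^0p_+\mathcal M$ has weights $\geq w$.
\end{itemize}

\medskip
\noindent{\bf 1.2. Bernstein-Sato polynomials.} Put $\delta=dx\,f^s\in\cB_f$ and $\delta_Y=\pi^*dx\,g^s\in\cB_g$. Then $\kappa(\delta_Y)=\delta$, because this holds where $f\neq0$. By (V3) and (V2), both sections lie in $V^{c_0}$. The polynomial $b_{f,0}(s)$ is the minimal polynomial of $s$ on the stalk at $0$ of
$$\delta\,\cD_X[s]\,/\,(f\delta)\,\cD_X[s],$$
and $(f\delta)\cD_X[s]\subset V^{1+c_0}$.

\medskip
\noindent{\bf 1.3. Residues and principal values.} Let $W\subset E_I$ be an $\alpha$-stratum, and put $W^\circ=W\cap E_I^\circ$. The form $g^{-\alpha}\pi^*dx$ has logarithmic poles along the $E_i$, $i\in I$. Its residue $\omega$ is a multivalued top form on $W$, a tensor power of which is single-valued and rational. The \emph{exponent} of $\omega$ along a prime divisor of a normal birational model of $W$ is one plus its order. The exponent along $W\cap E_j$ is $a_j$, and $\omega$ has no zeros or poles on $W^\circ$.

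Let $p:T\to X$ be a smooth model of $W$, projective over $X$, on which $\dv\omega$ has simple normal crossings and no exponent is $0$. For $y\in T$ put
$$\rho(y)=\prod_a\rho_a,\qquad\rho_a=\frac{L-1}{L^a-1},$$
where $a$ runs over the exponents of the components of $\dv\omega$ through $y$. Note that $\rho_1=1$. We write $\int_S$ for the integral of a constructible function over $S$ with respect to $[\,\cdot\,]$. The \emph{principal value} of $\omega$ on $T$ is
$$R(T)=\int_{p^{-1}\{0\}}\rho .$$
Let $h:\tilde T\to T$ be a birational morphism of such models, and let $S\subset T$ be constructible and disjoint from the components of negative exponent. The change of variables formula of motivic integration \cite{Ve} gives
\begin{equation}\label{cov}
\int_S\rho=\int_{h^{-1}S}\rho .
\end{equation}

If $m$ is the expected order of $-\alpha$, the coefficient of $(s+\alpha)^{-m}$ in $Z_{\rm Hod,0}(f,s)$ is a linear combination of the $R(W)$, where $W$ runs over the $\alpha$-strata of codimension $m$. For $Z_{\rm top,0}(f,s)$ the same holds with their limits as $u,v\to1$. So a pole of order $m$ of either function implies that $R(W)\neq0$ for some such $W$.

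\section{Monodromy on $\psi_f\C_X$ and residue forms}

\noindent{\bf 2.1.} Let $U\subset W^\circ$ be open and dense, and let $p:U\to X$ be the projection. Then $\cO_U\omega$ is a $\cD_U$-module of rank one with finite monodromy. Write $[\omega]=\kappa(\omega)$ for the class of $\omega$ in $\cH^0p_+(\cO_U\omega)$. The next statement is a sheaf-theoretic form of the arguments with residues and weights in \cite{Lo} and \cite{MTV}.

\begin{proposition}\label{crit}
Let $W$ be an $\alpha$-stratum of codimension $m$ on any embedded resolution. If the germ of $[\omega]$ at $0$ is not zero, then conclusions {\rm(1)--(3)} of Theorem \ref{main} hold.
\end{proposition}

\begin{proof}
Choose $q\in\C[s]$ with $q(-\alpha)=1$ and $q\,V^{>0}\cB_g\subset V^\alpha\cB_g$. Let $w_Y$ and $w$ be the classes of $q\delta_Y$ and $q\delta$ in $\Gr_V^\alpha$, so that $w=\kappa(w_Y)$.

Take an open subset $Y^\circ\subset Y$ that misses the $E_j$, $j\notin I$, and satisfies $Y^\circ\cap E_I=U$. Near a point of $U$ we have, as in (V3), $\delta_Y=h\,e_\mu$ with $h$ a unit and $\mu_i=\alpha N_i$. In these coordinates $\omega=h(0,y)\,dy$. Hence on $Y^\circ$ the quotient $\Gr^M_{m-1}$ of $\Gr_V^\alpha\cB_g$ is the direct image of $\cO_U\omega$, and $w_Y$ maps to $\omega$. Restricting to $Y^\circ$ and passing to this quotient, we get from (V2) a morphism
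$$r:\Gr_V^\alpha\cB_f\longrightarrow\cH^0p_+(\cO_U\omega),\qquad r(w)=[\omega].$$
It comes from a morphism of mixed Hodge modules, and $s$ acts on its target as $-\alpha$.

By (V1) and (V4), the target has weights $\geq n+m-2$, while $M_{m-2}$ has weights $\leq n+m-3$. Thus $r$ vanishes on $M_{m-2}$, which contains $\ker N^{m-1}$. Therefore
\begin{equation}\label{nil}
(s+\alpha)^{m-1}w\neq0\quad\text{in the stalk at }0 .
\end{equation}
This proves (1).

On $Y^\circ$ the section $g\delta_Y$ lies in $V^{\alpha+1}$, so $r$ annihilates the class of $qf\delta$. Multiplying the functional equation by $q$ and applying $r$ gives $b_{f,0}(-\alpha)[\omega]=0$. This proves (2).

If $\alpha<1+c_0$, then $b_{f,0}(s)\delta\in V^{>\alpha}$, so $b_{f,0}(s)w=0$. Now (3) follows from \eqref{nil}.
\end{proof}

\section{Contracting the zeros of the residue form}

\noindent{\bf 3.1.} We call a resolution \emph{separated} if no component with $a_i\geq1$ meets a component with $a_j<0$.

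\begin{lemma}\label{sep}
Every embedded resolution becomes separated after finitely many blow-ups of components of intersections $E_i\cap E_j$ with $a_i\geq1$ and $a_j<0$. The strict transform of a mild $\alpha$-stratum is mild and has the same principal value.
\end{lemma}

\begin{proof}
Call $a_i-a_j$ the size of such a component, and blow up one of the largest size. The new divisor has $a=a_i+a_j$, which lies strictly between $a_j$ and $a_i$. Every divisor that meets it met the centre. So the new intersections of this type have size strictly less than the largest one. The sizes are positive and have bounded denominators, so the process stops.

If the centre meets a mild stratum $W$, it does so transversally, and $a_i+a_j>0$. So mildness is preserved. The principal value is preserved because $\rho_{a+b}(L-1+\rho_a+\rho_b)=\rho_a\rho_b$.
\end{proof}

\medskip
\noindent{\bf 3.2.} The pair $(X,\alpha\dv f)$ need not be log canonical. Separation allows us to run a minimal model program that never touches its non-log-canonical part. We use the terminology of \cite{KM}.

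\begin{theorem}\label{model}
Let $Y$ be a separated resolution, and let $Y^*$ be the complement of the components with $a_j\geq1$. There is a birational contraction $Y\dashrightarrow Y'$ over $X$, with $Y'$ $\Q$-factorial and projective over $X$, which is an open immersion on $Y^*$ and contracts all components with $a_j\geq1$. The pair $(Y',\Gamma')$ is dlt, where $\Gamma'=\sum\min(1,1-a_j)E_j'$.
\end{theorem}

\begin{proof}
Put
$$P=\sum_{a_j\geq1}(a_j-\tfrac12)E_j,\qquad Q=\sum_{a_j<0}(-a_j)E_j,\qquad\Gamma=\sum_j(1-a_j)E_j+P-Q .$$
The supports of $P$ and $Q$ are disjoint, the coefficients of $\Gamma$ lie in $(0,1]$, and $K_Y+\Gamma\sim_\Q P-Q$. Subtracting a small multiple of $\dv g$ from $\Gamma$, we obtain a klt pair $(Y,\Theta)$ with $K_Y+\Theta\sim_\Q P-Q$.

Since $X$ is smooth and affine, there is an ample divisor $A$ on $Y$ that is exceptional over $X$. Choose positive rational numbers $t_*$, $\varepsilon$ and $t_0>t_*$ such that
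\begin{itemize}
\item for $0\leq t\leq t_*$, the divisor $P+tA$ has positive coefficient along every component of $P$;
\item $t_*A+\varepsilon Q$ and $P+t_0A$ are ample.
\end{itemize}
Set $t_{l+1}=t_l/(1+\varepsilon)$. Starting from $Y_0=Y$, and until $t_l<t_*$, we construct birational contractions $Y\dashrightarrow Y_l$ to $\Q$-factorial varieties, projective over $X$, with the following properties. An index $l$ on a divisor denotes its push-forward, and $\sigma,\tau$ are the maps from a common resolution to $Y,Y_l$.
\begin{itemize}
\item[(a)] The map is an open immersion on $Y^*$.
\item[(b)] $P_l+t_lA_l$ is nef over $X$.
\item[(c)] $\sigma^*(P+t_lA)\geq\tau^*(P_l+t_lA_l)$.
\end{itemize}

Suppose that $Y_l$ is given and $t_l\geq t_*$. By the negativity lemma $\sigma^*A\leq\tau^*A_l$, so (c) remains true with any $t\in[0,t_l]$ in place of $t_l$. The support of $Q$ is contained in $Y^*$ and is proper over $X$, so $\sigma^*Q=\tau^*Q_l$. Together with (c) for $t=0$, this gives $\sigma^*(K_Y+\Theta)\geq\tau^*(K_{Y_l}+\Theta_l)$. Hence $(Y_l,\Theta_l)$ is klt.

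The divisor $H=P_l+t_lA_l+\varepsilon Q_l$ is nef over $X$. Indeed, on a curve in $\Supp Q_l$ it has the degree of the ample divisor $t_lA+\varepsilon Q$, and on any other curve we use (b). Every divisor is big over $X$. So, by \cite[2.61]{KM}, there is a klt boundary $\Theta^+\sim_\Q\Theta_l+\varepsilon^{-1}H$, and
$$K_{Y_l}+\Theta^+\sim_\Q(1+\varepsilon^{-1})(P_l+t_{l+1}A_l).$$
By \cite[Corollary 1.4.2]{BCHM}, a minimal model program with scaling over $X$ for this pair terminates. Let $Y_{l+1}$ be its end product. It satisfies (b) and (c). Every curve contracted on the way lies in the stable base locus of the push-forward of $P+t_{l+1}A$. This locus misses $Y^*$ because $A$ is ample, and (a) follows.

Let $Y'=Y_l$ for the first $l$ with $t_l<t_*$. The divisor $P_l+t_lA_l$ is exceptional and nef over $X$, so its coefficients are $\leq0$. By the choice of $t_*$, every component of $P$ has been contracted.

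On $Y^*$ the pair $(Y',\Gamma')$ has simple normal crossings. Outside $\Supp Q$ its log discrepancies are those of $(Y,\sum(1-a_j)E_j)$. They are non-negative, and they vanish only for divisors whose centre on $Y$ is an $\alpha$-stratum. The generic point of such a stratum lies in $Y^*$. Thus the pair is dlt.
\end{proof}

\medskip
\noindent{\bf 3.3.} Let $W\subset E_I$ be an $\alpha$-stratum on $Y$, and let $W'$ be its birational transform on $Y'$. By dlt adjunction \cite[4.16--4.19]{Ko}, $W'$ is normal, the different $\Diff_{W'}$ of $(Y',\Gamma')$ is effective, and
\begin{equation}\label{eff}
-\dv_{W'}\omega=\Diff_{W'}+Q|_{W'}\geq0 .
\end{equation}

\begin{lemma}\label{smooth}
Let $B\subset W'$ be a prime divisor that does not occur in $\Diff_{W'}$. At the generic point of $B$ the variety $Y'$ is smooth, and $\Gamma'=\sum_{i\in I}E_i'$ has normal crossings.
\end{lemma}

\begin{proof}
Localize strictly at the generic point of $B$. Let $\tilde Y$ be a normal local Galois cover, with group $G$ and \'etale in codimension one, on which all $E_i'$, $i\in I$, become Cartier. It is \'etale over the smooth locus, so the pulled-back pair is dlt and $\tilde Y$ is Cohen-Macaulay.

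The closed point is not a log canonical centre. Hence the preimage $\tilde W$ of $W'$ is a minimal log canonical centre, so it is irreducible and normal. It has dimension one and is therefore regular. The scheme cut out by the $|I|$ Cartier divisors is Cohen-Macaulay and generically reduced, so it equals $\tilde W$. It follows that $\tilde Y$ is regular and that these divisors have normal crossings.

The cover is \'etale over the generic point of $W'$, so $\tilde W\to W'$ has ramification index $|G|$. By Hurwitz's formula, the pull-back of $\Diff_{W'}$ has coefficient $|G|-1$ plus a positive term for each further component of the boundary. As this coefficient is $0$, the group $G$ is trivial and there is no further component.
\end{proof}

Let $U\subset W'$ be the open set where $Y'$ is smooth and $\Gamma'=\sum_{i\in I}E_i'$ has normal crossings. The divisors $\Gamma'$ and $\dv_{Y'}f$ have the same support. A log resolution of $(Y',\Gamma')$ that is an isomorphism over its simple normal crossing locus \cite[10.45]{Ko} is therefore an embedded resolution of $f$. Together with \eqref{eff} and Lemma \ref{smooth}, this gives:
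\begin{itemize}
\item[(U1)] $U$ is a dense open subset of the open part of an $\alpha$-stratum of codimension $|I|$ on some embedded resolution.
\item[(U2)] Along every prime divisor of $W'$ that misses $U$, the exponent of $\omega$ is $<1$.
\item[(U3)] The pairs $(W,W^\circ)$ and $(W',U)$ are isomorphic near $Q_W=W\cap\Supp Q$.
\end{itemize}

\section{Exact residues and actions of the multiplicative group}

\noindent{\bf 4.1.} We keep this notation, assume that $W$ is mild, and put $k=\dim W$.

\begin{proposition}\label{action}
Suppose that the class $[\omega]$ attached to $U$ vanishes at $0$. Then, after shrinking $X$, there is an algebraic action of $\Gm$ on $W'$ over $X$ whose generator $\zeta$ satisfies $\mathrm{Lie}_\zeta\,\omega=a\omega$ with $a\neq0$.
\end{proposition}

\begin{proof}
Take a resolution $T\to W'$, an isomorphism over $U$ and near $Q_W$, such that $B=T\setminus U$ is a simple normal crossing divisor. Denote the projection $T\to X$ again by $p$. Since $W$ is mild, $Q_W$ is smooth and its components have exponents in $(-1,0)$. All other components of $B$ have positive exponent.

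Let $K^\bullet$ be the logarithmic de Rham complex on $(T,B)$ of forms with the same monodromy as $\omega$, for the Deligne extension with residues in $[0,1)$. Then $\omega$ is a section of $K^k(Q_W)$. It generates this sheaf at the generic point of every component of $B$ with exponent $<1$. Put
$$C^i=K^i\otimes p^*\cD_X,\qquad F_lC^i=K^i\otimes p^*F_{l+i-k}\cD_X,$$
where $F_\bullet\cD_X$ is the order filtration. The differential satisfies
$$D(\beta\otimes1)=d\beta\otimes1+\sum_{i}(dx_i\wedge\beta)\otimes\partial_{x_i}.$$
This filtered complex computes the direct image of the Hodge module $\cO_U\omega$. By Saito's strictness theorem \cite[2.14 and 3.11]{Sa2}, the maps
\begin{equation}\label{strict}
R^kp_*F_lC^\bullet\longrightarrow R^kp_*C^\bullet=\cH^0p_+(\cO_U\omega)
\end{equation}
are injective. If $Q_W$ were empty, $\omega$ would be a non-zero section of $R^kp_*F_0C^\bullet=p_*K^k$, contradicting $[\omega]=0$. So $Q_W\neq\emptyset$.

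\smallskip
\emph{Construction of a vector field.} Cover $T$ by small affine sets $T_\mu$. If $T_\mu$ misses $Q_W$, put $\beta_\mu=0$. Otherwise choose coordinates adapted to $B$ in which $Q_W=\{z=0\}$. Let $a$ be the exponent along $z=0$, and put
$$\beta_\mu=a^{-1}\iota_{z\partial_z}\omega .$$
Then $\omega-d\beta_\mu$ and all $dx_i\wedge\beta_\mu$ are regular multiples of $z\omega$, so they lie in $K^k$. A change of adapted coordinates alters $z\partial_z$ by $z$ times a logarithmic vector field, so the differences of the $\beta_\mu$ lie in $K^{k-1}$. Hence, if we subtract from $\omega\otimes1$ the total \v Cech coboundary of $(\beta_\mu\otimes1)$, we obtain a cocycle of $F_1C^\bullet$ that represents $[\omega]$.

By \eqref{strict}, after shrinking $X$ this cocycle is a coboundary in $F_1C^\bullet$. That complex starts in degree $k-1$ with $K^{k-1}$. So there are $\gamma_\mu\in K^{k-1}(T_\mu)$ such that the forms $\beta_\mu+\gamma_\mu$ glue to a form $\beta$ with
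$$d\beta=\omega,\qquad dx_i\wedge\beta=0\quad(1\leq i\leq n).$$
Define a single-valued rational vector field $\xi$ by $\iota_\xi\omega=\beta$. Then $\mathrm{Lie}_\xi\,\omega=\omega$ and $\xi(x_i)=0$ for all $i$. The field $\xi$ is regular on $U$ and along every component of $B$ with exponent $<1$. By (U2) and normality, it is a regular vector field on $W'$. It is tangent to the compact fibres of $W'\to X$, so its flow is complete.

\smallskip
\emph{Integration.} Fix a component $Q_0=\{z=0\}$ of $Q_W$, with exponent $a$, and put $\zeta=a\xi$. Near $Q_0$ we have $\zeta=z\partial_z+z\eta$ with $\eta$ logarithmic. Thus $\zeta=z\theta$, where $\theta(z)=1$ on $Q_0$. Straightening $\theta$ near a general point of $Q_0$ turns $\zeta$ into a family of fields in one variable with a simple zero of eigenvalue $1$. Such a family is linearizable: $\zeta=z'\partial_{z'}$ in suitable analytic coordinates. So $\exp(2\pi i\zeta)$ is the identity on an open set, hence on $W'$, and $\zeta$ generates a holomorphic action of $\C^*$.

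It remains to see that the action is algebraic. The divisor $Q_0$ dominates the image of $W'$ in $X$, because $\zeta$ annihilates no non-zero function that vanishes on $Q_0$. Consider the geometric generic fibre of the Stein factorization of $W'\to X$. Let $G$ be the smallest algebraic group of automorphisms of this fibre whose Lie algebra contains $\zeta$. It fixes $Q_0$ pointwise, so it acts faithfully on jets of high order at a general point of $Q_0$. There $\zeta$ is semisimple with integer eigenvalues, by the same linearization done formally. Hence $G=\Gm$. The action is thus rational as well as holomorphic, and so it is regular.
\end{proof}

\medskip
\noindent{\bf 4.2.} Such an action forces the principal value to vanish.

\begin{proposition}\label{vanish}
Let $T$ be a smooth model as in {\rm1.3}, with an action of $\Gm$ over $X$ such that $\mathrm{Lie}_\zeta\,\omega=a\omega$ and $a\neq0$. Then $R(T)=0$.
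\end{proposition}

\begin{proof}
Let $\Phi$ be the fixed locus in $p^{-1}\{0\}$. At $y\in\Phi$ choose coordinates $z_i$ with $\zeta z_i=w_iz_i$, $w_i\in\Z$, such that the components of $\dv\omega$ are coordinate hyperplanes. Let $a_i$ be the exponent of $\omega$ along $z_i=0$. Then
$$\sum_ia_iw_i=a .$$

Let $D_j$ be the components of $\dv\omega$. We can rewrite the principal value in terms of the closed intersections $D_S=\bigcap_{j\in S}D_j$:
$$R(T)=\sum_S[D_S\cap p^{-1}\{0\}]\prod_{j\in S}(\rho_{a_j}-1).$$
Apply to each $D_S$ the two Bia\l ynicki-Birula decompositions \cite{BB}, which are compatible with the projection to $X$. At a fixed point, a coordinate along the cell contributes the factor $L+\rho_{a_i}-1=L^{a_i}\rho_{a_i}$. Any other coordinate contributes $\rho_{a_i}$. Hence
\begin{equation}\label{bb}
R(T)=\int_\Phi\rho\,L^{\sum_{w_i>0}a_i}=\int_\Phi\rho\,L^{\sum_{w_i<0}a_i}.
\end{equation}

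For irrational $c$ put
$$\Sigma(c)=\int_\Phi\rho\,L^{\sum_ia_i\lceil cw_i\rceil}.$$
This is a step function whose jumps lie in a discrete set of rational numbers. We claim that it is constant. Let $c'$ be rational with denominator $r$. For $c$ just to the right or just to the left of $c'$, the exponent of $L$ in the integrand is
$$c'a+\sum_{r\nmid w_i}a_i\{-c'w_i\}+\sum_{r\mid w_i,\ \pm w_i>0}a_i ,$$
with the sign $+$ on the right and $-$ on the left. Here braces denote fractional parts.

Let $T_1$ be a component of the fixed locus of the group of $r$-th roots of unity. It is smooth, and its coordinates at $y$ are the $z_i$ with $r\mid w_i$. The middle sum depends only on $T_1$, and so do the factors of $\rho$ from the $D_j$ that contain $T_1$. The other $D_j$ cut a simple normal crossing divisor on $T_1$. The proof of \eqref{bb} applies to $T_1$ with this divisor and these exponents. It shows that the integral over $\Phi\cap T_1$ is the same for both signs. This proves the claim.

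For small $c>0$ we have $\Sigma(c)=R(T)$ by \eqref{bb}. On the other hand $\Sigma(c+1)=L^a\Sigma(c)$. Thus $(L^a-1)R(T)=0$.
\end{proof}

\section{Applications to poles of zeta functions}

\noindent{\bf 5.1.} We can now treat each stratum separately.

\begin{theorem}\label{stratum}
Let $W$ be a mild $\alpha$-stratum of codimension $m$ with $R(W)\neq0$. Then conclusions {\rm(1)--(3)} of Theorem \ref{main} hold.
\end{theorem}

\begin{proof}
By Lemma \ref{sep} we may assume that the resolution is separated. Construct $W'$ and $U$ as in 3.3. By (U1) and Proposition \ref{crit}, it suffices to show that $[\omega]\neq0$ at $0$.

Suppose not. Proposition \ref{action} gives an action of $\Gm$ on $W'$ that rescales $\omega$. Take a functorial log resolution $T$ of $(W',\dv\omega)$ that is an isomorphism over the simple normal crossing locus \cite{BM}. The action lifts to $T$. By (U3), the models $T$ and $W$ are isomorphic near $Q_W$, and elsewhere all their exponents are positive. Take a common resolution that is an isomorphism near $Q_W$, and apply \eqref{cov} outside $Q_W$. We get $R(W)=R(T)$, which is $0$ by Proposition \ref{vanish}. This is a contradiction.
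\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
By 1.3, some $\alpha$-stratum $W$ of codimension $m$ has $R(W)\neq0$. Apply Theorem \ref{stratum} to it.
\end{proof}

For an isolated singularity, conclusion (1) gives a Jordan block of the monodromy on the $(n-1)$-th cohomology of the Milnor fibre. Its size is at least $m$ if $\lambda\neq1$, and at least $m-1$ if $\lambda=1$.

\begin{proof}[\textbf{Proof of Theorem \ref{first}}]
Here $c_0=1$. The only components with $a_j<0$ are those of the strict transform. They are disjoint and have $a_j=1-\alpha\in(-1,0)$. So the $\alpha$-strata of codimension $m$ are mild, and $(s+\alpha)^m$ divides $b_{f,0}(s)$ by Theorem \ref{main}.

For the opposite bound we use the local computation of Lichtin \cite{Li}. In the notation of (V3), $(\mu_i+N_is)e_\mu=-(z_ie_\mu)\partial_{z_i}$. At a point of $Y$, apply this once for each exceptional component with $a_i=0$ and once for the strict transform. Since $2>\alpha$, we obtain $(s+1)(s+\alpha)^m\delta_Y\in V^{>\alpha}$. By (V2),
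$$(s+1)(s+\alpha)^m\delta\in V^{>\alpha}.$$
Thus $(s+1)(s+\alpha)^m$ maps the module in 1.2 into a submodule on which all eigenvalues of $s$ are $<-\alpha$. So the only roots of $b_{f,0}(s)$ in $[-\alpha,0)$ are $-1$, which is simple, and $-\alpha$, whose multiplicity is at most $m$.
\end{proof}

\medskip
\noindent{\bf 5.2. Strata of dimension one.} Let the $\alpha$-stratum $W$ be a curve. No point of $W$ lies on two neighbours, so the centres in Lemma \ref{sep} miss $W$, and $W'\cong W$. Now \eqref{eff} says that $a_j\leq1$ for every neighbour. This is the corner theorem of \cite{Es}.

Suppose moreover that $W$ is compact and that no neighbour has $a_j=0$. The effective divisor $-\dv\omega$ has degree at most $2$. So either all $a_j>-1$, or $W=\mathbb P^1$ and $\omega$ has a single double pole. In the second case $R(W)=L+\rho_{-1}=0$. Hence every such curve with $R(W)\neq0$ is mild, and the hypothesis of Theorem \ref{stratum} is no restriction for compact strata of dimension at most one.

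\end{document}
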